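\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title{A Short Proof of the Noncompact Llarull Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Zhang says that if a noncompact complete spin manifold of even dimension~$n$ has an area decreasing map $f$ to $S^n(1)$, locally constant near infinity and of nonzero degree, and if its scalar curvature is at least $n(n-1)$ on the support of $\dd f$, then its scalar curvature is negative somewhere. We deduce this from the Atiyah--Singer theorem on a closed manifold, the Lichnerowicz formula and one integration by parts. The same argument gives the odd dimensional theorem of Li, Su, Wang and Zhang, without spectral flow.
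\end{abstract}

\noindent{\it Key words:} scalar curvature; Dirac operator; Llarull's theorem

\noindent{\it 2020 Mathematics Subject Classification:} 53C27; 53C21; 58J20

\section{Introduction}\label{s0}

Twisting the Lichnerowicz formula \cite{L63} by the spinor bundle of the round sphere leads to sharp bounds on scalar curvature. In this way Llarull \cite{L98} showed that a closed spin $n$-manifold with an area decreasing map of nonzero degree to $S^n(1)$ cannot have scalar curvature greater than $n(n-1)$ everywhere.

Gromov \cite{Gr19} considered a noncompact complete spin manifold $M$, with a map $f$ of this kind which is locally constant near infinity. Assuming that the scalar curvature $k^{TM}$ is at least $n(n-1)$ on the support of $\dd f$, he obtained $\inf\big(k^{TM}\big)\leq 0$ and asked whether in fact
\begin{gather}\label{0.1}
\inf\big(k^{TM}\big)<0.
\end{gather}
Zhang \cite{Z20} proved \eqref{0.1} for even $n$, and for odd $n$ under a strict curvature inequality, by applying the relative index theorem of Gromov--Lawson \cite{GL83} to a deformed Dirac operator on~$M$. Li, Su, Wang and Zhang \cite{LSWZ} removed the strictness, using a family of deformed operators on a glued manifold, a rescaling of the metric and $\eta$-invariants. Shi \cite{Shi} gave another proof and a quantitative refinement by means of Callias operators with distance-dependent potentials, building on Cecchini \cite{C20} and Cecchini--Zeidler \cite{CZ}; see also Liu \cite{Liu}.

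In this note we give a shorter proof of \eqref{0.1} in all dimensions $n\geq2$. It needs no index theory on noncompact manifolds, no boundary value problem and no spectral flow.

The idea is to solve the first order system
\begin{gather*}
Du=\varepsilon\varphi v,\qquad Dv=-\varepsilon\varphi u
\end{gather*}
on a closed manifold containing a large piece of $M$. Here $\varphi$ vanishes near the support of $\dd f$ and equals $1$ outside a small neighborhood of it. One integration by parts bounds the $L^2$-norm of $\varphi u$ and $\varphi v$ over the \emph{whole} closed manifold by an integral over the support of $\dd\varphi$, where the scalar curvature is positive. This pays for cutting the solution off inside $M$, and the Lichnerowicz formula for the undeformed operator then forces it to vanish. No estimate on the added part of the closed manifold is required. For odd $n$ we multiply by a long circle and absorb the resulting error by the first Dirichlet eigenvalue of a fixed domain.

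Several ingredients are borrowed. The small deformation is Zhang's \cite{Z20}, written in the two-bundle form of \cite{C20,CZ}. Passing to a double goes back to \cite{GL83}, and is combined with such deformations in \cite{C20,SWZ,LSWZ}. The reduction to maps which are constant near infinity is taken from \cite{CZ,SWZ}. The curvature estimate and the long circle are Llarull's \cite{L98}, and a Poincar\'e inequality is used on a product with a circle by Wang--Xie \cite{WX}. The simplification lies in the estimates \eqref{1.10} and \eqref{1.11}, which replace the analysis of the square of the deformed operator, and in their use in odd dimensions.

\section{The main results and their proofs}\label{s1}

The theorems are stated in Section~\ref{s1.1}. We treat even dimensions in Section~\ref{s1.2} and odd dimensions in Section~\ref{s1.3}.

\subsection{The main results}\label{s1.1}

Throughout, $\big(M,g^{TM}\big)$ is a connected noncompact complete spin Riemannian manifold without boundary, of dimension $n\geq 2$ and scalar curvature $k^{TM}$. We are given a smooth map $f\colon M\to S^n(1)$ to the unit sphere whose differential has compact support $\Supp(\dd f)$; in other words, $f$ is locally constant near infinity. Its degree is the integral of the pull-back of the normalized volume form, and we assume $\deg(f)\neq0$.

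Write $\big|{\wedge}^2(\dd f)\big|$ for the pointwise operator norm of $\dd f$ on $\wedge^2(TM)$. The map $f$ is \emph{area decreasing} if $\big|{\wedge}^2(\dd f)\big|\leq1$.

\begin{thm}[Zhang \cite{Z20}]\label{t1.1}
Let $n$ be even. If $f$ is area decreasing and
\begin{gather}\label{1.1}
k^{TM}\geq n(n-1)\qquad\text{on}\quad\Supp(\dd f),
\end{gather}
then $\inf\big(k^{TM}\big)<0$.
\end{thm}

The next statement contains the odd dimensional theorem of \cite{Z20}, where \eqref{1.1} is required to be strict.\footnote{For $n=1$ the strict inequality cannot hold, so nothing is lost by taking $n\geq2$.}

\begin{thm}[Li--Su--Wang--Zhang \cite{LSWZ}]\label{t1.2}
Theorem~{\rm\ref{t1.1}} also holds for odd $n\geq3$.
\end{thm}

We use two classical facts. Let $N$ be a closed even dimensional spin Riemannian manifold with spinor bundle $S=S_+\oplus S_-$. Let $E$ be a Hermitian bundle on $N$ with a Hermitian connection of curvature $R^E$, and let $D$ be the Dirac operator on $S\otimes E$. Then the Atiyah--Singer theorem and the Lichnerowicz formula \cite[Theorems~III.13.10 and~II.8.17]{LaMi89} read
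\begin{gather}
\ind\big(D\colon\Gamma(S_+\otimes E)\to\Gamma(S_-\otimes E)\big)=\big\langle\widehat A(TN)\ch(E),[N]\big\rangle,\label{AS}\\
D^2=\nabla^*\nabla+\frac{k^{TN}}{4}+\sum_{i<j}c(e_i)c(e_j)R^E(e_i,e_j),\label{Lich}
\end{gather}
where $c$ is the Clifford action and $\{e_i\}$ is an orthonormal frame.

\subsection{Proof of Theorem \ref{t1.1}}\label{s1.2}

Suppose that $k^{TM}\geq0$ on $M$. Put
\begin{gather*}
Z=\Supp(\dd f),\qquad U=Z\cup\big\{k^{TM}>0\big\},\qquad W=k^{TM}-n(n-1)\big|{\wedge}^2(\dd f)\big|.
\end{gather*}
The function $W$ is continuous, and the hypotheses give
\begin{gather}\label{1.4}
U\ \text{is open},\qquad W\geq0\ \text{on}\ M,\qquad W>0\ \text{on}\ U\setminus Z.
\end{gather}

\medskip\noindent{\it Step $1$. Two cut-off functions and a closed manifold.}
We first arrange that $f$ equals a fixed point $q$ outside a compact set $K$ with $Z\subset K\subset U$. Take a smooth $\tau\colon M\to[0,1]$ which is $0$ near $Z$ and $1$ outside a compact set $K\subset U$. On each component of $M\setminus Z$, replace the constant map $f$ by $\gamma\circ\tau$, where $\gamma$ is a smooth path from that constant to $q$. The new map agrees with the old one near $Z$ and has rank at most one off $Z$. So $W$ and $\deg(f)$ are unchanged. We keep the original sets $Z$ and $U$.

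Next take a smooth $\varphi\colon M\to[0,1]$ which is $0$ near $K$ and $1$ outside a compact set $L\subset U$. Since $\Supp(\dd\varphi)$ is a compact subset of $U\setminus Z$, by \eqref{1.4} we can fix $\varepsilon>0$ with
\begin{gather}\label{1.5}
8\varepsilon|\dd\varphi|\leq W\qquad\text{on}\quad M.
\end{gather}
As $M$ is complete, there is a smooth compactly supported $\chi\colon M\to[0,1]$ with $\chi=1$ near $L$ and $|\dd\chi|\leq\varepsilon$. Because $\varphi=1$ off $L$, we have
\begin{gather}\label{1.6}
|\dd\chi|\leq\varepsilon\varphi,\qquad \chi=1\ \text{on}\ \Supp(\dd\varphi).
\end{gather}

Let $\Omega\subset M$ be a compact connected smooth domain containing $\Supp(\chi)$ in its interior. Its boundary is nonempty, since $M$ is connected and noncompact. The double $N$ of $\Omega$ is a closed connected spin manifold. Give it any metric which equals $g^{TM}$ near $\Supp(\chi)$. Extend $f$, $\varphi$ and $\chi$ from $\Omega$ to $N$ by the constants $q$, $1$ and $0$. This preserves $\deg(f)$ and \eqref{1.6}. All integrals and $L^2$-norms below are taken over $N$.

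\medskip\noindent{\it Step $2$. A nonzero solution.}
Let $E$ and $E_0$ be the pull-backs of the half spinor bundle $S_+(TS^n(1))$, with its metric and connection, by $f$ and by the constant map $q$. Write $D$ for the Dirac operator twisted by $E$, by $E_0$ or by their sum. The bundles $E$ and $E_0$, with their connections, coincide over $N\setminus K$, which contains $\Supp(\varphi)$. Thus multiplication by $\varphi$ maps each of them to the other, and we may define
\begin{gather*}
P\colon\Gamma(S_+\otimes E)\oplus\Gamma(S_-\otimes E_0)\to\Gamma(S_-\otimes E)\oplus\Gamma(S_+\otimes E_0),\\
P(u,v)=(Du-\varepsilon\varphi v,\ Dv+\varepsilon\varphi u).
\end{gather*}
Terms of order zero do not affect the index. Also $\langle\ch(S_+(TS^n(1))),[S^n(1)]\rangle=\pm1$, because $S_+(TS^n(1))\oplus S_-(TS^n(1))$ is trivial and the difference of the two Chern characters is, up to sign, the Euler class \cite[Proposition~III.11.24]{LaMi89}. Hence \eqref{AS} gives
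\begin{gather}\label{1.8}
\ind(P)=\big\langle\widehat A(TN)(\ch(E)-\ch(E_0)),[N]\big\rangle=\pm\deg(f).
\end{gather}
After composing $f$ with a reflection fixing $q$ if necessary, this number is positive. So there is a smooth $s=(u,v)\neq0$ with
\begin{gather}\label{1.9}
Du=\varepsilon\varphi v,\qquad Dv=-\varepsilon\varphi u.
\end{gather}

\medskip\noindent{\it Step $3$. Integration by parts.}
By \eqref{1.9} and the symmetry of $D$,
\begin{gather*}
\varepsilon\|\varphi v\|^2=\int\langle Du,\varphi v\rangle=\int\langle u,c(\dd\varphi)v+\varphi Dv\rangle=\int\langle u,c(\dd\varphi)v\rangle-\varepsilon\|\varphi u\|^2.
\end{gather*}
Since $2|u||v|\leq|s|^2$, it follows that
\begin{gather}\label{1.10}
\varepsilon\|\varphi s\|^2\leq\frac12\int|\dd\varphi|\,|s|^2.
\end{gather}

Set $\sigma=\chi s$. Then $\sigma\neq0$. Indeed, otherwise $s=0$ on $L$, so \eqref{1.10} gives $\varphi s=0$, and $s$ vanishes off $L$ as well. By \eqref{1.6} and \eqref{1.9}, we have pointwise
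\begin{gather*}
|D\sigma|\leq|\dd\chi|\,|s|+|Ds|\leq2\varepsilon\varphi|s|.
\end{gather*}
Using \eqref{1.10}, \eqref{1.6} and \eqref{1.5} in turn, we obtain
\begin{gather}\label{1.11}
\|D\sigma\|^2\leq4\varepsilon^2\|\varphi s\|^2\leq2\varepsilon\int|\dd\varphi|\,|\sigma|^2\leq\frac14\int W|\sigma|^2.
\end{gather}

\medskip\noindent{\it Step $4$. The Lichnerowicz formula.}
On an orthonormal pair $a$, $b$, the spinor curvature of the unit sphere is $-\frac12c(a)c(b)$. Therefore, in operator norm,
\begin{gather}\label{1.12}
\big|R^E(e_i,e_j)\big|\leq\frac12|f_*e_i\wedge f_*e_j|.
\end{gather}
So the last term of \eqref{Lich} has norm at most $\frac{n(n-1)}4\big|{\wedge}^2(\dd f)\big|$ for $E$, and it vanishes for $E_0$. As $\sigma$ is supported where the metric is $g^{TM}$, we get
\begin{gather}\label{1.13}
\|D\sigma\|^2\geq\|\nabla\sigma\|^2+\frac14\int W|\sigma|^2.
\end{gather}
Comparing \eqref{1.11} with \eqref{1.13} shows that $\nabla\sigma=0$. Thus $|\sigma|$ is constant on $N$. It vanishes outside $\Omega$, so $\sigma=0$. This contradiction proves Theorem~\ref{t1.1}.\qed

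\begin{rem}\label{t1.3}
The area decreasing condition and \eqref{1.1} were used only to obtain \eqref{1.4}. They may therefore be replaced by
\begin{gather}\label{1.14}
k^{TM}\geq n(n-1)\big|{\wedge}^2(\dd f)\big|\quad\text{on}\ \Supp(\dd f),\qquad k^{TM}>0\quad\text{on}\ \partial\Supp(\dd f),
\end{gather}
where $\partial$ denotes the topological boundary. This covers the refinement in \cite[Remark~2.3]{Z20}.
\end{rem}

\subsection{Proof of Theorem \ref{t1.2}}\label{s1.3}

The weaker hypothesis \eqref{1.14} suffices in odd dimensions too. The following result contains both Theorem~\ref{t1.2} and \cite[Theorem~2.4]{Z20}.

\begin{thm}\label{t1.4}
Let $n\geq3$ be odd, and let $M$ and $f$ be as in Section~{\rm\ref{s1.1}}, with $f$ not necessarily area decreasing. If \eqref{1.14} holds, then $\inf\big(k^{TM}\big)<0$.
\end{thm}

\begin{proof}
Suppose that $k^{TM}\geq0$. Then \eqref{1.4} holds, and we carry out Step~1, in which the parity of $n$ plays no role. This fixes $\varphi$, $\varepsilon$, $\chi$, $\Omega$ and $N$. Let $\lambda>0$ be the first Dirichlet eigenvalue of the domain $\Omega\subset N$.

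We need a suspension map which collapses the circle through $q$. View $S^n(1)$ as the equator of $S^{n+1}(1)\subset{\bf R}^{n+2}$, with pole $p$. Let $\rho_\alpha$ be the rotation in the plane of $p$ and $q$ which takes $(\cos\alpha)p+(\sin\alpha)q$ to $p$. Choose a smooth $\theta\colon[0,1]\to[0,\pi]$, equal to $0$ near $0$ and to $\pi$ near $1$, with $\theta'>0$ wherever $0<\theta<\pi$. Put
\begin{gather*}
h(y,t)=\rho_{\theta(t)}\big((\cos\theta(t))p+(\sin\theta(t))y\big).
\end{gather*}
For $t$ near $0$ or $1$ this equals $p$, so it defines a smooth map $h\colon S^n(1)\times{\bf R}/{\bf Z}\to S^{n+1}(1)$. Each $h(\cdot,t)$ is $1$-Lipschitz, and $h(q,t)=p$. The only preimage of $-p$ is $(-q,t_0)$, where $\theta(t_0)=\frac\pi2$. There $\dd h$ is the identity on $\{p,q\}^\perp$ and $\partial_th=2\theta'(t_0)q$. Hence $\deg(h)=\pm1$.

For $R>0$, consider the even dimensional Riemannian product $N_R=N\times{\bf R}/R{\bf Z}$ and the map
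\begin{gather*}
f_R\colon N_R\to S^{n+1}(1),\qquad f_R(x,t)=h(f(x),t/R).
\end{gather*}
It has nonzero degree and equals $p$ for $x\notin K$. Regard $\varphi$, $\chi$ and $W$ as functions of $x$. Steps~2 and~3 apply word for word with $(N_R,f_R,p)$ in place of $(N,f,q)$. They give a section $\sigma\neq0$, supported in $\Supp(\chi)\times{\bf R}/R{\bf Z}$, which satisfies \eqref{1.11} on $N_R$.

Take an orthonormal frame $e_1,\dots,e_n$ of $TN$, and $e_{n+1}=\partial_t$. For $i,j\leq n$ we have
\begin{gather*}
|f_{R*}e_i\wedge f_{R*}e_j|\leq\big|{\wedge}^2(\dd f)\big|,\qquad |f_{R*}e_i\wedge f_{R*}e_{n+1}|\leq\frac{1}{R}\sup|\dd f|\sup|\partial_th|.
\end{gather*}
The scalar curvature of $N_R$ is that of $N$. So \eqref{Lich} and \eqref{1.12} now yield
\begin{gather}\label{1.15}
\|D\sigma\|^2\geq\|\nabla\sigma\|^2+\frac14\int W|\sigma|^2-\frac CR\|\sigma\|^2,
\end{gather}
where $C=\frac n2\sup|\dd f|\sup|\partial_th|$. On each slice $\Omega\times\{t\}$, the Lipschitz function $|\sigma|$ vanishes at the boundary, and its gradient has norm at most $|\nabla\sigma|$ almost everywhere. Integrating the Dirichlet inequality over $t$, and then using \eqref{1.11} and \eqref{1.15}, we find
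\begin{gather*}
\lambda\|\sigma\|^2\leq\|\nabla\sigma\|^2\leq\frac CR\|\sigma\|^2.
\end{gather*}
Neither $\lambda$ nor $C$ depends on $R$. Taking $R>C/\lambda$ contradicts $\sigma\neq0$.
\end{proof}

\end{document}
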